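\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cut}{cut}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\LARGE Growth of minors and separation profiles in groups of Assouad-Nagata dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Every finitely generated group with one end
has a Cayley graph in which all finite graphs occur as minors. We
show that the rate at which they occur can be prescribed almost
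arbitrarily. Our main results are: (1) if $N(q)/q^2$ is
nondecreasing, then there is a group with one end in which the
smallest $K_q$-minor has between $N(q/C)$ and $N(Cq)$ vertices, for
all $q$; (2) every unbounded nondecreasing function $f$ such that
$f(n)/n^\alpha$ is nonincreasing for some $\alpha<1$ is, up to
constant factors, the separation profile of a group with one end; (3)
in particular, every power $n^\alpha$ with $0<\alpha<1$ is a
separation profile, and there is no gap between bounded and
logarithmic profiles; and (4) all of these groups have Assouad-Nagata
dimension one.

\section{Introduction}

A {\it $K_q$-minor} in a graph is a family of $q$ disjoint finite
connected sets of vertices, called {\it branch sets}, every two of
which are joined by an edge. For a group $G$ with a finite generating
set $S$, let $\mu_S(q)$ be the least total number of vertices in the
branch sets of a $K_q$-minor in the Cayley graph $\cay(G,S)$. If for
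some $q$ there is no such minor, the graph is called {\it minor
excluded}.

Ostrovskii and Rosenthal \cite{OR15} proved that minor excluded graphs
have finite Assouad-Nagata dimension, that all Cayley graphs of
virtually free groups are minor excluded, and that every group with
one end has a Cayley graph that is not. The qualitative questions they
raised have since been answered. The dimension is at most $2$
\cite{BBE24,Dis23,Liu25}. Only virtually free groups are minor
excluded for every generating set \cite{Khu23}. A group that is minor
excluded for one generating set is finitely presented \cite{EGL24},
and even a group quasi-isometric to a minor excluded graph is
virtually planar \cite{Mac26}. There remains a quantitative question.
How close can a group come to being minor excluded, and which
functions $\mu_S$ are possible?

For tree-width in place of complete minors, this question goes back to
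Benjamini, Schramm, and Tim\'ar \cite{BST12}. For a finite graph $H$,
let $\cut(H)$ be the least number of vertices whose deletion leaves no
component with more than half of the vertices of $H$. The {\it
separation profile} $\sep_G(n)$ is the maximum of $\cut(H)$ over all
subgraphs $H$ of $\cay(G,S)$ with at most $n$ vertices. Up to
constants it does not depend on $S$, and it is monotone under coarse
embeddings. Which functions arise in this way has been a basic problem
about the invariant since its introduction. The profile is bounded for
virtually free groups, and it has order $\log n$ for hyperbolic
surface groups and $n^{1-1/d}$ for $\Z^d$ \cite{BST12}. Hume, Mackay,
and Tessera \cite{HMT20} obtained $n^\alpha$ for a countable dense set
of exponents $\alpha\in(0,1)$. Hume \cite{Hum17} found a continuum of
profiles among groups containing expanders, and Le Coz \cite{LeC20}
prescribed profiles in the nearly linear range, above $n/\log n$. At
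the other extreme, Hume and Mackay \cite{HM20} showed that the profile
of a finitely presented group is either bounded or at least
logarithmic. They also found finitely generated groups whose profile
is unbounded but very small along a sparse sequence of values of $n$.
To our knowledge, no group was known whose profile is unbounded and
$o(\log n)$.

We construct one family of groups that addresses both questions. All
of the estimates below are two-sided and hold at every scale.

\begin{itemize}

\item If $N(q)/q^2$ is nondecreasing, then there is a group with one
end and a generating set $S$ for which $N(q/C)\le\mu_S(q)\le N(Cq)$.
The lower bound holds for every generating set (Theorem
\ref{T:Minors}). Since $K_q$ has $\binom q2$ edges, no growth slower
than quadratic is possible.

\item If $f$ is unbounded and nondecreasing, and $f(n)/n^\alpha$ is
nonincreasing for some $\alpha<1$, then there is a group with one end
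whose separation profile is within a constant factor of $f$ (Theorem
\ref{T:Sep}). For example, $n^\alpha$ for every $\alpha\in(0,1)$,
$(\log n)^\beta$ for every $\beta>0$, and $\log\log n$ are all
separation profiles.

\item Consequently, the theorems of \cite{OR15} and \cite{Khu23} that
produce complete minors admit no quantitative form, and no gap theorem
for separation holds for finitely generated groups, even along a
subsequence (Corollary \ref{C:NoGap}).

\item All of these groups have Assouad-Nagata dimension one (Theorem
\ref{T:Dim}). Groups of finite Assouad-Nagata dimension have profile
$O(n/\log n)$ \cite{Hum17}, so every power allowed by that bound
already occurs in dimension one.

\end{itemize}

The groups are direct limits of virtually free groups $\Gamma_j$. The
Cayley graph of $\Gamma_j$ is a thickened tree whose cross-sections
are finite subgroups. To pass to $\Gamma_{j+1}$ we close up an
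infinite dihedral subgroup into a finite one and add its central
involution to the cross-sections. This multiplies their size by a
fixed factor, but the change is visible only at the scale of the new
dihedral cycle, whose length we are free to choose. Large minors and
separators come from the finite subgroups. The bounds in the other
direction come from the dimension estimate.

Limits of virtually free groups with growing finite subgroups were
used by Dunwoody \cite{Dun93}, by Ol'shanskii, Osin, and Sapir
\cite{OOS09}, whose groups are the examples in \cite{HM20}, and by
Bartholdi and Salo \cite{BS24}. The plan of matching a given function
one scale at a time is modeled on the work of Brieussel and Zheng
\cite{BZ21} on isoperimetry and random walks.

\section{A family of groups with one end}

Edges of a Cayley graph join $g$ to $gs$, so the group acts on the
left. Our references are \cite{Die00} for tree-decompositions and
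\cite{Ser80} for graphs of groups.

The construction depends on an integer $m\ge1$ and on real numbers
$\lambda_0,\lambda_1,\dots$ such that
\begin{equation}\label{E:Adm}
\lambda_0=1\qquad\hbox{and}\qquad\lambda_{j+1}\ge 2^{21}m\lambda_j
\quad\hbox{for all }j.
\end{equation}
We fix such data and write $W=2^m$.

\subsection{The groups and their trees}

Let $L_0,L_1,\dots$ be positive multiples of $4$, which will be chosen
in Section \ref{S:Exponents}. For $k\ge0$, let $\Gamma_k$ be the group
with generators $t,u,x_0,\dots,x_k$ and the following relations, in
which $y_i$ stands for $tx_it^{-1}$:
\begin{align*}
&x_i^2=[u^m,x_i]=[u^ax_iu^{-a},x_j]=1 &&(0\le i,j\le k,\ 0\le a<m),\\
&[y_i,x_j]=1 &&(0\le i<j\le k),\\
&(x_iy_i)^{L_i}=x_{i+1} &&(0\le i<k).
\end{align*}
Note that $\Gamma_k$ depends only on $m$ and $L_0,\dots,L_{k-1}$, and
that it is generated by $t,u,x_0$. Let $\Gamma$ be the direct limit of
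the natural surjections $\Gamma_0\to\Gamma_1\to\cdots$.

Let $X_k$ and $X$ be the Cayley graphs of $\Gamma_k$ and $\Gamma$,
with one edge from $g$ to $gs$ for each $g$ and each
$s\in\{t,u,x_0\}$. We call $g$ the {\it source} of this edge. The
$x_0$-edges come in parallel pairs. This has no effect on distances,
minors, or separators, and it ensures that the graphs are $6$-regular,
that the groups act freely on them, and that the maps $X_k\to X_{k+1}$
are coverings. Each ball of $X$ agrees with the corresponding ball of
$X_k$ when $k$ is large. Word length in $\Gamma_k$ is denoted by
$|g|_k$.

Consider the following subgroups of $\Gamma_k$:
\begin{align*}
A&=\langle u^ax_iu^{-a}\,:\,0\le a<m,\ 0\le i\le k\rangle,\\
E_i&=\langle y_0,\dots,y_{i-1},x_i,\dots,x_k\rangle\qquad(0\le i\le k+1),\\
V_i&=\langle y_0,\dots,y_i,x_i,\dots,x_k\rangle\qquad(0\le i\le k).
\end{align*}
We write $A^{(k)}$, $E_i^{(k)}$, and $V_i^{(k)}$ when $k$ has to be
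specified.

\begin{lemma}\label{L:Structure}
The groups $A$ and $E_i$ are elementary abelian $2$-groups with the
listed generators as bases. Moreover,
\[V_i=\langle x_i,y_i\rangle\times
\langle y_0,\dots,y_{i-1},x_{i+2},\dots,x_k\rangle,\]
where the first factor is dihedral of order $4L_i$ if $i<k$, and is
infinite dihedral if $i=k$. The group $\Gamma_k$ is the fundamental
group of a graph of groups consisting of a cycle and a loop. The cycle
has vertex groups $A,V_0,\dots,V_k$ and edge groups
$E_0,\dots,E_{k+1}$, in this order, and its last edge has stable
letter $t$. The loop is at $A$ and has edge group $A$ and stable
letter $u$.
\end{lemma}

\begin{proof}
Define abstract groups $A$, $E_i$, $V_i$ by the descriptions in the
statement. For $i<k$, give the name $x_{i+1}$ to the central
involution $(x_iy_i)^{L_i}$ of $V_i$. Then $E_i$ and $E_{i+1}$ embed
in $V_i$, and $E_0$ embeds in $A$. Let $t$ conjugate $E_0\le A$ to
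$E_{k+1}\le V_k$ by $x_i\mapsto y_i$, and let $u$ act on $A$ by
shifting $a$ modulo $m$. The relations of $A$ and of the loop amount
to the first line of the presentation. The relations of $V_i$ say that
its listed generators are involutions, that all pairs of them other
than $x_i,y_i$ commute, and that $(x_iy_i)^{L_i}=x_{i+1}$ if $i<k$.
Given the first line, these amount to the other two lines. So the
fundamental group is $\Gamma_k$, and the vertex groups embed in it.
\end{proof}

In particular, $A^{(k)}$ and $E_i^{(k)}$ embed in all later groups,
and hence in $\Gamma$. Put $r_i=x_iy_i$. Since $y_i=r_i^{-1}x_i$, the
lemma gives
\begin{equation}\label{E:Ring}
V_i=\langle r_i\rangle E_i=\langle r_i\rangle E_{i+1},\qquad
r_i^aE_{i+1}\subset r_i^{a-1}E_i\cup r_i^aE_i.
\end{equation}
Each of $E_i$ and $E_{i+1}$ meets $\langle r_i\rangle$ in $\langle
r_i^{L_i}\rangle$ if $i<k$, and trivially if $i=k$.

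\begin{theorem}\label{T:OneEnd}
The group $\Gamma$ has one end.
\end{theorem}

\begin{proof}
The group maps onto $\Z$, so it is infinite. If it has more than one
end, then by Stallings' theorem \cite{Sta71} it acts on a tree without
inversions and without a fixed vertex, so that all edge stabilizers
have the same finite order $b$. A finite subgroup of order greater
than $b$ fixes exactly one vertex. Choose $k$ with $2^{k+1}>b$. The
images in $\Gamma$ of $A^{(k)},V_0^{(k)},\dots,V_k^{(k)}$ are finite,
and any two consecutive ones share a subgroup $E_i^{(k)}$ of order
$2^{k+1}$. So all of these groups, and all of the $E_i^{(k)}$, have
the same unique fixed vertex. Since $tE_0t^{-1}=E_{k+1}$,
$uAu^{-1}=A$, and $x_0\in A$, this vertex is fixed by $\Gamma$, a
contradiction.
\end{proof}

Let $T_k$ be the Bass-Serre tree of the splitting in Lemma
\ref{L:Structure}. Its vertices are the cosets $gA$ and $gV_i$. The
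edges at $gV_i$ are the cosets of $E_i$ and the cosets of $E_{i+1}$
contained in $gV_i$. We define the {\it shadow} in $T_k$ of each
vertex and edge of $X_k$. The shadow of a vertex $g$, and of the
$x_0$-edge with source $g$, is $gA$. The shadow of the $u$-edge with
source $g$ is the edge from $gA$ to $guA$. The shadow of the $t$-edge
with source $g$ is the path
\[gA,\ gV_0,\ gV_1,\ \dots,\ gV_k,\ gtA,\]
whose edges are $gE_0,\dots,gE_{k+1}$. The shadow of a walk is a walk,
and it visits the vertex $gV_i$ exactly when the original walk
traverses a $t$-edge with source in $gV_i$. A walk in a tree returns
to a vertex along the edge by which it left. This gives part (a) of
the following observation.

\begin{observation}\label{O:Shadow}
Fix a coset $gV_i$ in $\Gamma_k$.
\begin{enumerate}
\item[{\rm(a)}] List in order the $t$-edges of a walk whose sources
lie in $gV_i$. Then any two consecutive sources lie in a common coset
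of $E_i$ or of $E_{i+1}$.
\item[{\rm(b)}] Some coset of $E_i$ or of $E_{i+1}$ contained in
$gV_i$ meets every path in $X_k$ from $1$ to $gV_i$.
\end{enumerate}
\end{observation}

For (b), take the edge of $T_k$ at $gV_i$ that points towards $A$.
Extend a path from $1$ to $z\in gV_i$ by the $t$-edge with source $z$.
The shadow first reaches $gV_i$ along the chosen edge. The source of
the $t$-edge traversed at that moment lies in the corresponding coset,
and it is a vertex of the original path.

\subsection{Choice of the exponents}\label{S:Exponents}

We choose $L_0,L_1,\dots$ in turn so that $|x_i|_i\le2\lambda_i$ for
all $i$. This is true for $i=0$. Suppose that $L_0,\dots,L_{j-1}$ have
been chosen and that the inequality holds for $i\le j$. An element of
any of the groups $E_i^{(j)}$ is a product containing at most one of
$x_a,y_a$ for each $a\le j$. Hence
\begin{equation}\label{E:Delta}
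|e|_j\le\sum_{a\le j}(2\lambda_a+2)\le\delta_j:=5\lambda_j
\qquad\hbox{for all }e\in E_i^{(j)},\ 0\le i\le j+1.
\end{equation}

In $\Gamma_j$, a coset $gV_j$ is the disjoint union of the sets
$gr_j^aE_j$, $a\in\Z$. We say that the elements of $gr_j^aE_j$ have
{\it index} $a$. A different choice of the representative $g$ changes
the indices by an isometry of $\Z$. For a connected subgraph $Y$ of
$X_j$, let $I(Y,g)$ be the set of indices of those sources of
$t$-edges of $Y$ that lie in $gV_j$. By Observation \ref{O:Shadow}(a)
and \eqref{E:Ring}, the set $I(Y,g)$ is an interval of integers.

\begin{lemma}\label{L:Linear}
There is a number $0<\tau_j\le2\delta_j$ such that
\[\tau_ja\le|r_j^a|_j\le\tau_ja+2\delta_j\qquad\hbox{for all }a\ge0.\]
\end{lemma}

\begin{proof}
The sequence $|r_j^a|_j$ is subadditive. So the limit
$\tau_j=\lim|r_j^a|_j/a$ exists, it is at most $|r_j|_j\le2\delta_j$,
and it satisfies the first inequality. Let $a,b\ge1$. Let $Y$ consist
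of a geodesic from $1$ to $r_j^{a+b}$ and the two $t$-edges whose
sources are its ends. The interval $I(Y,1)$ contains $0$ and $a+b$, so
the geodesic meets $r_j^aE_j$. By \eqref{E:Delta},
\[|r_j^{a+b}|_j\ge|r_j^a|_j+|r_j^b|_j-2\delta_j.\]
Thus $|r_j^a|_j-2\delta_j$ is superadditive, which gives the second
inequality. Since $r_j$ has infinite order in $\Gamma_j$, it follows
that $\tau_j>0$.
\end{proof}

Let $L_j$ be the least multiple of $4$ with
$\tau_jL_j\ge\lambda_{j+1}$. Then
\begin{equation}\label{E:Powers}
|r_j^a|_j\le\lambda_{j+1}+10\delta_j\le2\lambda_{j+1}
\qquad(0\le a\le L_j).
\end{equation}
In particular, $|x_{j+1}|_{j+1}\le2\lambda_{j+1}$. This completes the
induction and the definition of $\Gamma$.

\begin{lemma}\label{L:TreeDec}
The graph $X_j$ has a tree-decomposition in which each bag has at most
$3W^{j+1}$ vertices and has diameter at most $20m\lambda_j$ in $X_j$.
\end{lemma}

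\begin{proof}
Assign to each vertex $g$ the union of the shadows of the edges with
source $g$. These are subtrees of $T_j$, and adjacent vertices receive
intersecting subtrees, so we get a tree-decomposition. The bag at $gA$
is $gA\cup gAt^{-1}\cup gAu^{-1}$. It has at most $3|A|=3W^{j+1}$
vertices. Each element of $A$ can be written as $e_0ue_1u\cdots
e_{m-1}u^{1-m}$ with $e_a\in E_0$, so the diameter of this bag is at
most $m\delta_j+2m+2\le20m\lambda_j$.

The bag at $gV_i$ is the set $gV_i$, and it meets each neighboring bag
in a coset of $E_i$ or $E_{i+1}$. Replace this node by a path of nodes
with bags
\[g(E_i\cup r_i^aE_i\cup r_i^{a+1}E_i),\quad 0\le a<L_i,
\qquad\hbox{if }i<j,\]
\[g(r_j^aE_j\cup r_j^{a+1}E_j),\quad a\in\Z,\qquad\hbox{if }i=j.\]
By \eqref{E:Ring}, each coset of $E_i$ or $E_{i+1}$ in $gV_i$ lies in
one of the new bags, and we attach the corresponding neighbor there.
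The new bags have at most $3\cdot2^{j+1}$ vertices. By
\eqref{E:Delta} and \eqref{E:Powers}, their diameter is at most
$2\lambda_j+\delta_j$ if $i<j$, and at most $4\delta_j=20\lambda_j$ if$i=j$.
\end{proof}

\subsection{Lifting annuli and balls}

We say that a subgraph $Q$ of $X$, or of $X_k$ with $k\ge j$, {\it
lifts} to $X_j$ if the covering map takes some subgraph of $X_j$
isomorphically onto $Q$. The next lemma is the main geometric step.

\begin{lemma}\label{L:Annulus}
Let $Q$ be a connected subgraph of $X_{j+1}$ on which the word length
varies by at most $\lambda_{j+1}/8$. Then $Q$ lifts to $X_j$.
\end{lemma}

Until the end of its proof we omit the subscript $j$ from $r_j$,
$L_j$, $\tau_j$, and $\delta_j$, and we write $\bar g$ for the image
in $\Gamma_{j+1}$ of $g\in\Gamma_j$. Call a connected subgraph $Y$ of
$X_j$ {\it short} if each interval $I(Y,g)$ contains fewer than $L$
integers.

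\begin{lemma}\label{L:Short}
Let $g$ and $h$ be vertices of a short subgraph $Y$. If $\bar
g^{-1}\bar h\in A^{(j+1)}$, then $g^{-1}h\in A^{(j)}$. In particular,
$\bar g=\bar h$ only if $g=h$.
\end{lemma}

\begin{proof}
Subdivide once each edge of $T_j$ that corresponds to a coset of
$E_{j+1}$. The surjection $\Gamma_j\to\Gamma_{j+1}$ then induces a
simplicial map $T_j\to T_{j+1}$ that takes shadows to shadows. It is
enough to show that this map is injective on the shadow of $Y$. The
shadow is connected and the target is a tree, so we need only check
local injectivity. The map preserves the types and the orientations of
edges, and so it is locally injective at the subdivision vertices.

At a vertex $gA$ there is one $u$-edge in each direction, and in each
direction around the cycle there is one edge for each coset of $E_0$
in $A$. These edges remain distinct because $A^{(j)}\cap
E_0^{(j+1)}=E_0^{(j)}$. The edges at $gV_i$ with $i<j$ remain distinct
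because $V_i$, $E_i$, and $E_{i+1}$ all acquire the same direct factor
$\langle x_{j+1}\rangle$.

Finally, two distinct edges of the same type at $gV_j$ have the form
$gr^aE$ and $gr^bE$, where $a\ne b$ and $E$ is $E_j$ or $E_{j+1}$.
They have the same image only if $L$ divides $a-b$. If both lie in the
shadow of $Y$, then both cosets contain sources of $t$-edges of $Y$.
By \eqref{E:Ring}, the indices of these sources differ by at least
$L-1$. This is impossible, since $Y$ is short.

The last assertion follows because $A^{(j)}$ embeds in $\Gamma_{j+1}$.
\end{proof}

\begin{lemma}\label{L:Cycle}
If $0\le a\le L$, then $\tau a-6\delta\le|r^a|_{j+1}\le\tau
a+2\delta$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemma \ref{L:Linear}. Lift a geodesic of
$X_{j+1}$ from $1$ to $r^L=x_{j+1}$ to a path $Y$ in $X_j$. Since
$x_{j+1}$ lies in $A^{(j+1)}$ but not in $A^{(j)}$, Lemma
\ref{L:Short} shows that $Y$ is not short. So for some $g$ and $c$ it
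meets both $gr^cE_j$ and $gr^{c+L-1}E_j$. Therefore,
\[|r^L|_{j+1}\ge\tau(L-1)-2\delta\ge\tau L-4\delta.\]
Now use $|r^a|_{j+1}\ge|r^L|_{j+1}-|r^{L-a}|_{j+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Annulus}]
Let $Y$ be a component of the preimage of $Q$ in $X_j$. The map $Y\to
Q$ is a covering, so by Lemma \ref{L:Short} it is enough to prove that
$Y$ is short. Suppose instead that some $I(Y,g)$ contains a set $I$ of
$L$ consecutive integers. Put $F(a)=|\bar gr^a|_{j+1}$. For $a\in I$,
the vertex $\bar gr^a$ is within distance $\delta$ of $Q$, and so
\begin{equation}\label{E:Flat}
|F(a)-F(b)|\le\lambda_{j+1}/8+2\delta\qquad(a,b\in I).
\end{equation}

Apply Observation \ref{O:Shadow}(b) in $\Gamma_{j+1}$. It gives a
coset $\bar gr^cE^{(j+1)}$, where $E$ is $E_j$ or $E_{j+1}$, that
meets all paths from $1$ to $\bar gV_j^{(j+1)}$. The coset depends
only on $c$ modulo $L$, so we may take $c\in I$. Choose
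$\varepsilon=\pm1$ with $c+\varepsilon L/2\in I$. The element $r^L$ is
an involution of $\Gamma_{j+1}$, and $E^{(j+1)}=E^{(j)}\cup
r^LE^{(j)}$. Hence each point of the coset is within distance $\delta$
of $\bar gr^c$ or of $\bar gr^{c+\varepsilon L}$.

Consider a geodesic from $1$ to $\bar gr^{c+\varepsilon L/4}$. If it
passes within distance $\delta$ of $\bar gr^c$, then Lemma
\ref{L:Cycle} gives
\[F(c+\varepsilon L/4)\ge F(c)+\tau L/4-8\delta.\]
Otherwise it passes within distance $\delta$ of $\bar
gr^{c+\varepsilon L}$, and the same lemma gives
\[F(c+\varepsilon L/4)\ge F(c+\varepsilon L)+3\tau L/4-8\delta
\ge F(c+\varepsilon L/2)+\tau L/4-10\delta.\]
In both cases $F$ varies on $I$ by at least
$\lambda_{j+1}/4-10\delta$. This contradicts \eqref{E:Flat}, because
$\lambda_{j+1}>96\delta$ by \eqref{E:Adm}.
\end{proof}

\begin{corollary}\label{C:Balls}
Every ball of radius at most $\lambda_{j+1}/16$ in $X$, or in $X_k$
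with $k\ge j$, lifts to $X_j$.
\end{corollary}

\begin{proof}
A ball of $X$ lifts to some $X_k$. As a graph in its own right, the
ball has diameter at most $\lambda_{j+1}/8$. Therefore Lemma
\ref{L:Annulus} lifts it successively to $X_{k-1},\dots,X_j$.
\end{proof}

\section{The metric dimension of the groups}

\begin{definition}
A metric space has {\it Assouad-Nagata dimension} at most $d$ if there
is a constant $\gamma$ with the following property. For each $s>0$ the
space can be covered by sets of diameter at most $\gamma s$ so that no
closed ball of radius $s$ meets more than $d+1$ of them.
\end{definition}

\begin{theorem}\label{T:Dim}
The group $\Gamma$ has Assouad-Nagata dimension one.
\end{theorem}

\begin{remark}
As in \cite{KPR93} and \cite{OR15}, the covers are made from annuli.
The first step below is the usual layering argument for
tree-decompositions with bags of small diameter \cite{DG07}, and Lemma
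\ref{L:Union} is the finite union theorem (see \cite{BDLM08}). We give
both proofs because we need constants that do not depend on $j$.
\end{remark}

A {\it $\sigma$-chain} is a finite sequence of points in which
consecutive points are at distance at most $\sigma$. A {\it
$(\sigma,C)$-coloring} of a set of vertices is a coloring with two
colors such that the ends of each monochromatic $\sigma$-chain are at
distance at most $C\sigma$. Its {\it clusters} are the maximal sets
that are connected by monochromatic $\sigma$-chains. Distances are
always measured in the ambient Cayley graph.

\begin{lemma}\label{L:Union}
If $Y_1$ has a $(\sigma,C)$-coloring and $Y_2$ has a
$((C+2)\sigma,C)$-coloring, then $Y_1\cup Y_2$ has a
$(\sigma,(C+2)^2)$-coloring.
\end{lemma}

\begin{proof}
We may assume that the sets are disjoint. Use the given colorings, and
consider a monochromatic $\sigma$-chain that meets $Y_2$. Its
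successive points in $Y_2$ are at distance at most $(C+2)\sigma$, so
any two of its points in $Y_2$ are at distance at most $C(C+2)\sigma$.
Each end of the chain is within $(C+1)\sigma$ of such a point.
\end{proof}

Colorings can also be pulled back along lifts. Suppose that a subgraph
$Q$ lifts to $X_j$, and that $Q$ contains all geodesics of length at
most $\sigma$ between points of a set $Y$. The lift takes
$\sigma$-chains in $Y$ to $\sigma$-chains, and the covering map does
not increase distances. So a $(\sigma,C)$-coloring of $X_j$ yields a
$(\sigma,C)$-coloring of $Y$.

\begin{lemma}\label{L:Coloring}
If $20m\lambda_j\le\sigma\le10^{-5}\lambda_{j+1}$, then $X$ has a
$(\sigma,66^2)$-coloring.
\end{lemma}

By \eqref{E:Adm}, this range of $\sigma$ is nonempty for every $j$.

\begin{proof}
First we show that $X_j$ has a $(\sigma,6)$-coloring for every
$\sigma\ge20m\lambda_j$. Color $g$ by the parity of
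$\lfloor|g|_j/\sigma\rfloor$. A monochromatic $\sigma$-chain from $g$
to $h$ stays in one annulus $n\sigma\le|\cdot|_j<(n+1)\sigma$. It
therefore yields a path from $g$ to $h$ on which the word length is at
least $(n-\frac12)\sigma$. This path, a geodesic from $1$ to $g$, and
a geodesic from $1$ to $h$ intersect pairwise. By the Helly property
of subtrees, some bag from Lemma \ref{L:TreeDec} meets all three. The
bag has diameter at most $\sigma$, so it meets the two geodesics in
points of word length at least $(n-\frac32)\sigma$. Hence
$d(g,h)\le\frac52\sigma+\sigma+\frac52\sigma=6\sigma$.

Next we show that $X_{j+1}$ has a $(\sigma,64)$-coloring whenever
$20m\lambda_j\le\sigma\le\lambda_{j+1}/192$. Put
$\rho=\lambda_{j+1}/24$, and split the vertices of $X_{j+1}$ into two
sets according to the parity of $\lfloor|g|_{j+1}/\rho\rfloor$. Each
set is a union of annuli that are more than $\rho$ apart. By Lemma
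\ref{L:Annulus}, each component of the subgraph spanned by the
$\rho$-neighborhood of an annulus lifts to $X_j$. So both sets have
$(\sigma',6)$-colorings for all $20m\lambda_j\le\sigma'\le\rho$, and
Lemma \ref{L:Union} applies.

Now fix $k$. We prove the assertion of the lemma for $X_k$, and for
all $j<k$, by downward induction on $j$. The case $j=k-1$ follows from
the previous paragraph. Let $j<k-1$ and put
$\rho=10^{-5}\lambda_{j+2}$. By the induction hypothesis, $X_k$ has a
$(\rho,66^2)$-coloring. The $\rho$-neighborhood of a cluster lies in a
ball of radius $(66^2+1)\rho\le\lambda_{j+2}/16$, and this ball lifts
to $X_{j+1}$ by Corollary \ref{C:Balls}. Distinct clusters of the same
color are more than $\rho>\lambda_{j+1}$ apart. So each of the two
color classes has a $(\sigma',64)$-coloring for all
$20m\lambda_j\le\sigma'\le\lambda_{j+1}/192$. Since
$66\cdot192<10^5$, Lemma \ref{L:Union} completes the inductive step.

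Every finite subset of $X$ is isometric to a subset of $X_k$ for all
large $k$. The assertion for $X$ now follows by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Dim}]
For $s<1$ we cover $\Gamma$ by singletons. For $s\ge1$, let $j\ge0$ be
least with $2s\le10^{-5}\lambda_{j+1}$, and put
$\sigma=\max\{2s,20m\lambda_j\}$. Then $\sigma\le4\cdot10^6ms$. The
clusters of the coloring in Lemma \ref{L:Coloring} have diameter at
most $66^2\sigma$, and a ball of radius $s$ meets at most one cluster
of each color. Thus the dimension is at most one. It is not zero,
because $X$ is connected and unbounded.
\end{proof}

\section{Minors and separators in the groups}

Put $G=\Gamma\times\Z/8$. Like $\Gamma$, this group has one end and
Assouad-Nagata dimension one. The finite factor serves only to make
certain branch sets disjoint.

\subsection{Subgraphs of small and of large tree-width}

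All of our upper bounds on separators and on the order of minors come
from the following lemma.

\begin{lemma}\label{L:Delete}
Let $H$ be a subgraph with $n$ vertices of $X$, or of $\cay(G,S)$ for
a finite generating set $S$, and let $j\ge0$. One can delete at most
$Cn/\lambda_{j+1}$ edges of $H$ so that the remaining graph has
tree-width at most $CW^{j+1}$. The constant $C$ does not depend on $H$
or $j$.
\end{lemma}

\begin{proof}
Suppose first that $H\subset X$, so that $H$ has at most $3n$ edges.
Put $\sigma=10^{-5}\lambda_{j+1}\ge20$, and let $R$ be one of the
color classes of the coloring in Lemma \ref{L:Coloring}. For
$0\le i<\lfloor\sigma/2\rfloor$, consider the set of edges of $H$ that
join a vertex at distance $i$ from $R$ to a vertex at distance $i+1$
from $R$. These sets are disjoint, so one of them has at most
$3n/\lfloor\sigma/2\rfloor$ elements. Delete it. A component of the
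remaining graph either avoids $R$, and then lies in a single cluster,
or stays within distance $i$ of a single cluster in $R$. In both cases
its diameter in $X$ is at most $(66^2+1)\sigma\le\lambda_{j+1}/16$. By
Corollary \ref{C:Balls} and Lemma \ref{L:TreeDec}, its tree-width is
less than $3W^{j+1}$.

Now let $H\subset\cay(G,S)$. Project its vertices to $\Gamma$, and for
each edge choose a geodesic in $X$ between the projections of its
ends. These paths have bounded length, and each vertex of $X$ lies on
a bounded number of them. Together with the projected vertices they
form a graph $H'$ with $O(n)$ vertices. Apply the first case to $H'$,
and delete those edges of $H$ whose paths lose an edge. For a vertex
$v$ of $H$, let $P_v$ be the union of its projection and the paths of
the surviving edges at $v$. Replace each bag in a tree-decomposition
of what remains of $H'$ by the set of all $v$ such that $P_v$ meets
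the bag. The result is a tree-decomposition of what remains of $H$,
and the size of the bags has grown by at most a constant factor.
\end{proof}

The constructions in the other direction use only the subgroups
$A^{(j)}$ and the lengths of their generators.

\begin{lemma}\label{L:Euler}
Let $A=A^{(j)}$, let $P$ be a connected subgraph of $X$ with $e$
edges, and let $Z$ be the union of its translates under $A$. Suppose
that $a\in A$ and that $g$ and $ag$ lie in the same component of $Z$.
Then $Z$ contains a walk from $g$ to $ag$ that has length at most $2e$
and has at most $7$ vertices in each $A$-orbit.
\end{lemma}

\begin{proof}
The quotient $\bar Z=A\backslash Z$ is a connected multigraph with at
most $e$ edges and degrees at most $6$, and $Z\to\bar Z$ is a regular
covering with group $A$. Since $A$ is an elementary abelian $2$-group,
the endpoint of the lift from $g$ of a closed walk depends only on the
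set of edges that the walk uses an odd number of times. Let $O$ be
this set for the projection of a path from $g$ to $ag$. Double all
edges of $\bar Z$ outside $O$. The new multigraph is connected, and
its degrees are even and at most $12$. Take an Euler tour of it that
starts at the image of $g$. The tour passes through each vertex at
most $6$ times, not counting the final return, and its lift from $g$
ends at $ag$.
\end{proof}

\subsection{Groups with prescribed growth of complete minors}

\begin{theorem}\label{T:Minors}
Let $N:(0,\infty)\to(0,\infty)$ be a function such that $N(q)/q^2$ is
nondecreasing. There is a finitely generated group $G$, with one end
and of Assouad-Nagata dimension one, that has the following
properties.
\begin{enumerate}
\item[{\rm(1)}] For some finite generating set $S$ and some $C$, we
have $\mu_S(q)\le N(Cq)$ for all integers $q\ge1$.
\item[{\rm(2)}] For every finite generating set $S$ there is a $C$
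such that $\mu_S(q)\ge N(q/C)$ for all integers $q\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $C\ge1$ we have $N(Cq)\ge C^2N(q)$. So constant factors in front
of $N$ can be absorbed into its argument, and in (2) we may ignore
finitely many values of $q$. In particular, we may assume that
$N(1)=1$.

Let $m=27$, so that $W/2\ge2^{21}m$. Let $\nu_j$ be the largest power
of $2$ that does not exceed $N(W^j)/W^{2j}$. This sequence is
nondecreasing, and $\nu_0=1$. Put $\beta_0=1$. For $j\ge1$, put
$\beta_j=\nu_j$ if $\nu_j>\nu_{j-1}$, and $\beta_j=\beta_{j-1}/2$
otherwise. Then $\beta_j\ge\beta_{j-1}/2$, and
\begin{equation}\label{E:Beta}
\max_{i\le j}\beta_i=\nu_j,\qquad\sum_{i\le j}\beta_i\le4\nu_j.
\end{equation}
The numbers $\lambda_j=W^j\beta_j$ satisfy \eqref{E:Adm}. Let $\Gamma$
be the corresponding group, and let $G=\Gamma\times\Z/8$.

We begin with (1). Fix $j$, and put $A=A^{(j)}$ and $p=|A|=W^{j+1}$.
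Order the basis elements $u^cx_iu^{-c}$ of $A$ by increasing $i$, and
list $A$ as $a_0=1,a_1,\dots,a_{p-1}$ according to the reflected Gray
code. Each quotient $a_{s-1}^{-1}a_s$ is a basis element, and the
$l$-th basis element, $l\ge1$, occurs $p/2^l$ times. So the basis
elements with a given $i$ occur at most $p/W^i$ times in total.

We construct a walk that passes through the vertices $a_su^{ms}$,
$0\le s<p$, in order. Suppose that $a_s=a_{s-1}u^cx_iu^{-c}$, and put
$h=m(s-1)+c$. Follow $c$ edges labeled $u$ from $a_{s-1}u^{m(s-1)}$ to
$a_{s-1}u^h$. Then make a detour to $a_{s-1}u^hx_i=a_su^h$, and follow
$m-c$ more edges labeled $u$. To choose the detour, note that deleting
the letter $u$ defines an endomorphism of $\Gamma$ that fixes $x_i$.
So $x_i$ is represented by a word of length at most $2\lambda_i$ that
does not involve $u$. Apply Lemma \ref{L:Euler} to the path that reads
this word from $a_{s-1}u^h$. We get a detour of length at most
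$4\lambda_i$ with at most $7$ vertices in each $A$-orbit.

The exponent sum of $u$ is a homomorphism $\Gamma\to\Z$ that vanishes
on $A$. It is equal to $h$ on the whole detour, and it increases along
all other steps of the walk. Hence the entire walk has at most $7$
vertices in each $A$-orbit. Let $B$ consist of the vertices of the
walk together with $1,u,u^2,\dots,u^{m(p-1)}$. This set is connected,
it has at most $8$ vertices in each $A$-orbit, and by \eqref{E:Beta},
\[|B|\le2mp+\sum_{i\le j}4\lambda_i\frac p{W^i}\le70p\nu_j.\]
Each vertex of $X$ lies in at most $8$ of the $p$ sets $aB$, $a\in A$.
Any two of these sets intersect, because $aa_su^{ms}$ lies both in
$aB$ and in $aa_sB$.

Let $S$ be the set of nontrivial elements of
$\{1,t^{\pm1},u^{\pm1},x_0\}\times\Z/8$. For each $g\in\Gamma$, assign
distinct points of $\{g\}\times\Z/8$ to the sets $aB$ that contain
$g$. The resulting subsets of $G$ are the branch sets of a $K_p$-minor
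in $\cay(G,S)$. Therefore, for $W^j\le q\le W^{j+1}$,
\[\mu_S(q)\le70p^2\nu_j\le70W^2N(W^j)\le70W^2N(q).\]
This proves (1).

To prove (2), let $S$ be arbitrary, and suppose that $\cay(G,S)$ has a
$K_q$-minor with $n$ vertices. Let $H$ consist of a spanning tree in
each branch set and one edge between each pair of branch sets. Suppose
that the deletion of $s$ edges leaves a graph of tree-width at most
$k$. Contracting the remaining edges of the spanning trees gives a
simple graph of tree-width at most $k$, with at most $q+s$ vertices
and at least $\binom q2-s$ edges. A simple graph of tree-width at most
$k$ has at most $k$ times as many edges as vertices. Thus $\binom
q2-s\le k(q+s)$, and so
\[(k+1)s\ge q^2/4\qquad\hbox{whenever }q\ge4k+2.\]
By Lemma \ref{L:Delete}, for each $i\ge1$ we can achieve $s\le
Cn/\lambda_i$ and $k\le CW^i$. So there are constants $c,C'>0$,
independent of $q$ and $i$, such that
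\[n\ge cq^2\lambda_i/W^i=cq^2\beta_i\qquad\hbox{whenever }q\ge C'W^i.\]
This also holds for $i=0$, because $H$ has bounded degree. Now let
$q\ge C'$, and let $j$ be greatest with $C'W^j\le q$. By
\eqref{E:Beta},
\[n\ge cq^2\nu_j\ge\frac{cC'^2}2N(W^j)\ge
\frac{cC'^2}2N\Big(\frac q{C'W}\Big).\qedhere\]
\end{proof}

\subsection{Groups with prescribed separation profile}

\begin{theorem}\label{T:Sep}
Let $f:[1,\infty)\to(0,\infty)$ be unbounded and nondecreasing, and
suppose that $f(n)/n^\alpha$ is nonincreasing for some
$\alpha\in(0,1)$. There are a group $\Gamma$ with three generators,
with one end and of Assouad-Nagata dimension one, and a constant $C$
such that
\[f(n)/C\le\sep_\Gamma(n)\le Cf(n)\qquad\hbox{for all }n\ge1.\]
\end{theorem}

\begin{proof}
We may assume that $f(1)=1$. The hypotheses imply that $f$ is
continuous. Choose $m$ so large that $W^{1/\alpha-1}\ge2^{21}m$. Let
$n_j$ be the least real number with $f(n_j)=W^j$, and put
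$\lambda_j=n_j/W^j$. Since $W\le(n_{j+1}/n_j)^\alpha$, these numbers
satisfy \eqref{E:Adm}. Let $\Gamma$ be the corresponding group.

Let $n_j\le n<n_{j+1}$, and let $H$ be a subgraph of $X$ with at most
$n$ vertices. Adding an edge raises the tree-width by at most one. So
by Lemma \ref{L:Delete}, the tree-width of $H$ is at most
\[CW^{j+1}+Cn_{j+1}/\lambda_{j+1}=2CW^{j+1}\le2CWf(n).\]
The upper bound follows, since $\cut(H)$ exceeds the tree-width of $H$
by at most one.

For the lower bound we count paths through a separator, as in
Leighton's method for bisection width \cite{Lei83}. Put $A=A^{(j)}$,
and let $P$ be a union of geodesics from $1$ to the basis elements of
$A$. It has at most $m\sum_{i\le j}(2\lambda_i+2m)$ edges. The union
$Z$ of the translates of $P$ under $A$ is connected, and it has at
most $C_1W^j\lambda_j=C_1n_j$ vertices, where $C_1\ge1$ depends only
on $m$. We claim that $\cut(Z)>|A|/28$.

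Let $D$ be a set of at most $|A|/28$ vertices, and let $g$ be a vertex
of $Z$. For $a\in A$, take the walk from $g$ to $ag$ given by Lemma
\ref{L:Euler}. At most $7|D|\le|A|/4$ of its translates under $A$ meet
$D$. So at least three quarters of the ordered pairs of points of the
orbit $Ag$ lie in a common component of $Z\smallsetminus D$. It
follows that a single component contains at least three quarters of
$Ag$. If $g$ and $g'$ are adjacent in $Z$, then so are $bg$ and $bg'$
for all $b\in A$, and hence $Ag$ and $Ag'$ determine the same
component. Since $Z$ is connected, one component of $Z\smallsetminus
D$ contains at least three quarters of every orbit. This proves the
claim.

Given $n\ge C_1$, choose $j$ with $n_j\le n/C_1<n_{j+1}$. Then
\[\sep_\Gamma(n)\ge\frac{W^{j+1}}{28}\ge\frac{f(n/C_1)}{28}
\ge\frac{f(n)}{28C_1}.\]
For $n<C_1$ it is enough to note that $\sep_\Gamma(n)\ge1$.
\end{proof}

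\begin{corollary}\label{C:NoGap}
Let $h:[1,\infty)\to[1,\infty)$ be unbounded and nondecreasing.
\begin{enumerate}
\item[{\rm(1)}] There is a finitely generated group with one end such
that, for every finite generating set $S$, we have $\mu_S(q)\ge h(q)$
for all large $q$.
\item[{\rm(2)}] There is a finitely generated group with one end whose
separation profile is unbounded and is $o(h(n))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{T:Minors} to $N(q)=q^2h(1+q^2)$. For (2),
apply Theorem \ref{T:Sep} to $f(n)=\inf_{1\le p\le n}(nh(p)/p)^{1/2}$.
This function is unbounded and nondecreasing, it is at most
$h(n)^{1/2}$, and $f(n)/n^{1/2}$ is nonincreasing.
\end{proof}

\begin{remark}
By the theorem of Hume and Mackay \cite{HM20} quoted in the
introduction, the groups in Theorem \ref{T:Sep} cannot in general be
finitely presented.
\end{remark}

\section{Open problems}

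Our groups have arbitrarily large finite subgroups, and our argument
needs $\alpha<1$. We do not know whether either restriction is
essential.

\begin{problem}
Is there a finitely generated torsion-free group whose separation
profile is unbounded and is $o(\log n)$?
\end{problem}

\begin{problem}
Let $f$ be an unbounded increasing concave function with
$f(n)=O(n/\log n)$. Is $f$, up to constant factors, the separation
profile of a finitely generated group of finite Assouad-Nagata
dimension?
\end{problem}

\end{document}
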